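\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\muh}{\mu_{\mathrm{hyd}}}
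\newcommand{\mud}{\mu_{\mathrm{dyn}}}

\title{Uniqueness of the Stochastic Dynamo State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary measures of three-dimensional hyperviscous magnetohydrodynamics when white noise acts on finitely many velocity modes and the magnetic field is not forced. For non-zero mean magnetic field there is exactly one stationary measure. For zero mean field there is, besides the hydrodynamic one, at most one ergodic stationary measure. In both cases the time averages of every solution converge almost surely to an ergodic measure. No condition is placed on the size of the viscosity, the resistivity or the noise.
\end{abstract}

\maketitle

\section*{Introduction}

The generation of magnetic fields by a conducting fluid is studied at two levels:
\begin{enumerate}[\upshape (1)]
\item Kinematic theory: The velocity is prescribed, the induction equation is linear, and one asks for growth rates. See \cite{CG95,Rob70,Row25}.
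\item Nonlinear theory: The fluid is stirred, the field reacts through the Lorentz force, and one asks which statistically stationary states are reached. See \cite[Chapter~12]{CG95} and the discussion in \cite[Section~1.1]{Row25}.
\end{enumerate}
Our subject is the second question. On $\T^3=\R^3/(2\pi\Z)^3$ we consider
\begin{equation}\label{e:mhd}\tag{MHD}
\begin{aligned}
 du+\big(\nu(-\Delta)^{\gamma}u+u\cdot\nabla u-B\cdot\nabla B+\nabla p\big)\,dt&=f\,dt+dW,\\
 \partial_tB+u\cdot\nabla B-B\cdot\nabla u&=\eta\Delta B,
\end{aligned}
\end{equation}
with $\operatorname{div}u=\operatorname{div}B=0$. Here $\nu,\eta>0$, the force $f$ is smooth and steady, and $W$ is a Wiener process on finitely many modes; $36$ real modes are enough. The hyperviscosity exponent $\gamma>3/2$ makes the system globally well posed. The resistivity is the ordinary one. The mean $h\in\R^3$ of $B$ is conserved and serves as a parameter.

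The ergodic theorems for stochastic magnetohydrodynamics in \cite{BD07,PHZ20,Ya18} put noise into the induction equation. A dynamo has no such source. For $h=0$ the set $\{B=0\}$ is then invariant, so uniqueness of the stationary measure must fail whenever the flow sustains a field. The problem is to count the magnetized states. Could different seeds lead to different ones, for instance to two states of opposite polarity?

We show that they cannot (Theorem~\ref{thm:main}). For $h\ne0$ there is exactly one stationary measure. For $h=0$ there is exactly one with $B=0$ and at most one with $B\neq0$. To our knowledge this is the first uniqueness theorem for a three-dimensional MHD system whose induction equation is unforced. We do not decide for which parameters the magnetized state with $h=0$ exists, and we obtain no rate of convergence.

The proof rests on the fact that the Laplacian is a sum of squares of Lie derivatives and that diffusion averages rapidly varying Lie transport. Helical shears then produce the operators $B\mapsto\curl(SB)$ with $S$ symmetric, which are the $\alpha$-effects of mean-field theory. They reach magnetic directions which the noise does not reach by a single bracket.

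\subsubsection*{Description of contents}
Section~\ref{sec:prel} fixes the setting and collects the a priori estimates.

Section~\ref{sec:control} shows that the forced modes steer any state with $B\neq0$ close to any other state with the same mean field.

Section~\ref{sec:nondeg} proves the linearized counterpart: along almost every noise path, the derivative of the solution with respect to the noise has dense range.

Section~\ref{sec:main} turns these two qualitative statements into the main theorem by a coupling argument.

Section~\ref{sec:comp} relates the result and the techniques to earlier work, and Section~\ref{sec:conc} sums up.

\section{Preliminaries: phase space and solution map}\label{sec:prel}

\subsection{Notation}
The torus carries its normalized measure and $\hat B(\xi)=\int e^{-i\xi\cdot x}B\,dx$. Let $H$ be the space of divergence free $L^2$ fields of mean zero, with inner product $\ip{\cdot,\cdot}$ and norm $|\cdot|$. Let $P$ be the orthogonal projection onto $H$ and $A=-\Delta$. For divergence free fields put
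\begin{gather*}
 N(u,v)=P(u\cdot\nabla v),\qquad \tN(u,v)=N(u,v)+N(v,u),\\
 L_uv=[u,v]=u\cdot\nabla v-v\cdot\nabla u=\curl(v\times u).
\end{gather*}
For $k\in\Z^3\setminus\{0\}$ let $E_k=\{a\cos(k\cdot x)+c\sin(k\cdot x): a,c\in k^{\perp}\}$. Note that $N(e,e)=0$ for $e\in E_k$.

\emph{Standing assumptions.} We fix $\gamma>3/2$, $\nu,\eta>0$, $h\in\R^3$ and a smooth $f\in H$. The process $W$ is a Wiener process with non-degenerate covariance in a finite dimensional space $F\subset H$ of smooth fields, and $E_k\subset F$ for $0<|k|^2\le2$.

Write $B=h+b$. A state is a point $U=(u,b)$ of $\cH=H\times H$, which we also denote by $(u,B)$. Velocity fields $\zeta$ are identified with $(\zeta,0)$. Let $V=\cH\cap(H^{\gamma}\times H^1)$, with norm $\|\cdot\|$, and
\begin{align*}
 \bL U&=(\nu A^{\gamma}u-h\cdot\nabla b,\ \eta Ab-h\cdot\nabla u),\\
 Q(U,U')&=\big(N(u,u')-N(b,b'),\ N(u,b')-N(b,u')\big).
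\end{align*}
Then \eqref{e:mhd} reads $dU+(\bL U+Q(U,U))\,dt=f\,dt+dW$. We have $\ip{\bL U,U}\ge c\|U\|^2$ and $\ip{Q(U,U'),U''}=-\ip{Q(U,U''),U'}$. The embeddings $H^{\gamma}\subset L^{\infty}\cap W^{1,3}$ and $H^1\subset L^6$ give
\begin{equation}\label{e:tri}
 |\ip{Q(U,U'),U''}|\le C\|U'\|\big(|U|\,\|U''\|+\|U\|\,|U''|\big).
\end{equation}
Indeed, in three of the four terms an undifferentiated velocity is put in $L^\infty$, and the fourth is at most $|b|\,\|\nabla u'\|_{L^3}\|b''\|_{L^6}$. By antisymmetry, $\|Q(U,U')\|_{V^*}\le C(|U|\|U'\|+\|U\||U'|)$.

\subsection{The solution map}
Let $\cX=L^2(0,T;V)\cap H^1(0,T;V^*)\subset C([0,T];\cH)$. Let $\om:[0,T]\to H\cap H^{\gamma}$ be bounded and measurable. The \emph{solution driven by $\om$} with datum $U_0$ is $U=Y+\om$, where $Y\in\cX$, $Y(0)=U_0$ and
\begin{equation}\label{e:Y}
 \partial_tY+\bL U+Q(U,U)=f .
\end{equation}
The choice $\om=W$ gives \eqref{e:mhd}. Where $\om$ is constant we speak of \emph{free evolution}. A jump of $\om$ produces the same jump of $u$.

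\begin{proposition}\label{prop:wp}
\begin{enumerate}[\upshape (1)]
\item The solution exists and is unique, and $(U_0,\om)\mapsto Y$ is a $C^1$ map from $\cH\times L^{\infty}(0,T;H\cap H^{\gamma})$ to $\cX$.
\item Let $U'$ be a solution, and let $U$ solve the equation with the same $\om$ and with $f$ replaced by $f+r$, where $r\in L^2(0,T;\cH)$. Then
\[
 |U(t)-U'(t)|\le \exp\Big(C\int_0^t\|U\|^2\Big)\Big(|U(0)-U'(0)|+\int_0^t|r|\Big).
\]
\item The derivative of $U(T)$ with respect to $U_0$ is compact.
\item If $\om\in C([0,T];F)$, then $Y\in C^1((0,T];C^{\infty})$. For $0<t_0\le t\le T$ the Sobolev norms of $Y(t)$ are bounded in terms of $t_0$, $T$, $|U_0|$ and $\sup|\om|$.
\item If $\om\in C([0,T];F)$ and $B(0)\ne0$, then $B(t)\neq0$ for all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Ad (1), (2). We have $\ip{Q(U,U),Y}=\ip{Q(Y+\om,\om),Y}$. So \eqref{e:tri} and Gronwall's lemma bound $Y$ in $L^\infty\cH\cap L^2V$, hence in $\cX$, and the Galerkin method gives existence. The difference $\Psi=U'-U$ satisfies $\partial_t\Psi+\bL\Psi+Q(U',\Psi)+Q(\Psi,U)=-r$, and
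\[
 |\ip{Q(\Psi,U),\Psi}|\le C\|U\|\,|\Psi|\,\|\Psi\|.
\]
This proves (2) and uniqueness. The same estimate shows that
\begin{equation}\label{e:lin}
 \partial_t\Psi+\bL\Psi+Q(U,\Psi)+Q(\Psi,U)=g
\end{equation}
is well posed in $\cX$ for $g\in L^2V^*$ and $\Psi(0)\in\cH$. The left side of \eqref{e:Y} is a continuous polynomial in $(Y,\om)$ with values in $L^2V^*$, so the implicit function theorem applies.

Ad (3). For $g=0$ the map $\Psi(0)\mapsto\Psi$ is bounded into $\cX$, hence compact into $L^2(0,T;\cH)$. The energy estimate gives $|\Psi(T)|\le C|\Psi(s)|$ for all $s$, and so $|\Psi(T)|\le C\|\Psi\|_{L^2\cH}$.

Ad (4). We have
\begin{equation}\label{e:bracket}
 |[u,B]|\le C\|u\|_{H^{\gamma}}\|B\|_{H^1}.
\end{equation}
Testing the induction equation with $Ab$ gives $B\in L^2H^2$ away from $t=0$. Thus $u,B\in L^2L^{\infty}$ there. The nonlinearities are divergences of products, so the tame product estimate yields, for every integer $s\geq0$,
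\[
 \tfrac{d}{dt}\|Y\|_{H^s}^2+c\|Y\|^2_{H^{s+1}}\le C_s\big(1+\|u\|_{L^\infty}^2+\|B\|_{L^\infty}^2\big)\big(1+\|Y\|^2_{H^s}\big).
\]
Induction on $s$ gives the bounds. The time derivative is read off from \eqref{e:Y}.

Ad (5). Only $h=0$ needs proof; we use the argument of \cite{BT73}. Let $\theta=C\|u\|_{H^\gamma}\in L^2(0,T)$. While $B\ne0$ and $t>0$, \eqref{e:bracket} shows that $q=|\nabla B|^2/|B|^2$ satisfies $q'\le\theta^2q/(2\eta)$ and $(\log|B|)'\ge-\eta q-\theta\sqrt q$. Hence $|B|$ cannot reach zero.
\end{proof}

\subsection{Empirical measures}
Let $\Omega=\{\om\in C([0,1];F):\om(0)=0\}$. Let $\W$ be the law of $W$ on $\Omega$, and $\cK$ its Cameron--Martin space. Put $\Phi(U_0,\om)=U(1)$. This is a $C^1$ map $\cH\times\Omega\to\cH$. The Markov semigroup $\cP_t$ of \eqref{e:mhd} is Feller. We write
\[
 m_n=\frac1n\sum_{j=0}^{n-1}\delta_{U(j)} .
\]
Convergence of measures always means weak convergence.

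\begin{lemma}\label{lem:tight}
\begin{enumerate}[\upshape (1)]
\item If $\mu$ is a $\cP_1$-invariant probability measure, then $\int_0^1\|U\|^2dt$ is integrable with respect to $\mu\otimes\W$.
\item For every $U_0$, almost surely, the sequence $(m_n)$ is tight and all its limit points are $\cP_1$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1). It\^o's formula gives
\[
 \mathbb E|U(1)|^2\le e^{-c}|U_0|^2+C,\qquad \mathbb E\int_0^1\|U\|^2\le C(1+|U_0|^2).
\]
Iterating the first bound and truncating shows $\int|U_0|^2d\mu<\infty$.

Ad (2). For small $\kappa>0$, It\^o's formula also gives
\[
 c\int_0^t\|U\|^2\le|U_0|^2+Ct+M_t-\kappa\ip{M}_t
\]
with a continuous martingale $M$. The process $M_t-\kappa\ip{M}_t$ is almost surely bounded above, so $\limsup_t t^{-1}\int_0^t\|U\|^2\le C$. Suppose that $\int_{j-1}^j\|U\|^2$ and the oscillation of $W$ on $[j-1,j]$ are at most $R$. Then $|U(s)|^2\le CR$ for some $s\in[j-1,j-\frac12]$. By Proposition~\ref{prop:wp}(4), $U(j)$ lies in a compact set depending only on $R$. The upper density of the remaining $j$ tends to zero as $R\to\infty$, which proves tightness.

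For bounded continuous $g$, the averages of $g(U(j+1))-\cP_1g(U(j))$ tend to zero by the martingale law of large numbers. A countable determining family of such $g$ gives invariance of the limits.
\end{proof}

\subsection{Generation of Fourier modes}

\begin{lemma}\label{lem:sat}
Let $\mathfrak b$ be either $\tN$ or $[\cdot,\cdot]$. Let $\cE$ be a linear space of fields containing $E_k$ for $0<|k|^2\le2$. Assume that $\mathfrak b(E_k,E_l)\subset\cE$ whenever $E_k\subset\cE$ and $|l|=1$. Then $\cE$ contains every $E_m$.
\end{lemma}

\begin{proof}
Complexify. Let $k,l$ be linearly independent with $|k|\ne|l|$, and put $m=k+l$. For $a\perp k$ and $c\perp l$,
\begin{equation}\label{e:modes}
 \mathfrak b(ae^{ik\cdot x},ce^{il\cdot x})=iP\big[\big((a\cdot l)c\pm(c\cdot k)a\big)e^{im\cdot x}\big],
\end{equation}
with the plus sign for $\tN$. Let $n$ be a unit normal to $k$ and $l$. The pair $(a,c)=(n,n\times l)$ gives a non-zero multiple of $ne^{im\cdot x}$. The pair $(n\times k,n\times l)$ gives a non-zero multiple of $P[n\times(l\mp k)e^{im\cdot x}]$. Its component along $n\times m$ is non-zero because $(l\mp k)\cdot m\ne0$. So $\mathfrak b(E_k,E_l)$ spans a space containing $E_m$.

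If $|m|^2\ge3$ and $m$ has at least two non-zero coordinates, choose $j$ with $|m_j|$ maximal and let $l$ be the $j$th unit vector times the sign of $m_j$. Then $k=m-l$ is shorter than $m$ and still has two non-zero coordinates, so induction applies. If $m$ lies on an axis, take a unit vector $l\perp m$ in $\Z^3$ and $k=m-l$.
\end{proof}

\section{Averaged Lie transport and controllability}\label{sec:control}

Write $U\to U'$ if, for every $\eps>0$, some continuous $F$-valued path with $\om(0)=0$ drives $U$ to within $\eps$ of $U'$ in a time less than $\eps$. The set of $U'$ with $U\to U'$ is closed. By Proposition~\ref{prop:wp}(2), any finite concatenation of such steps and of free evolutions can be followed with arbitrarily small error and arbitrarily small extra time. In particular, the relation is transitive.

\subsection{Control of the velocity}

\begin{lemma}\label{lem:jump}
For every state $U$ and every $\zeta\in H$ we have $U\to U+\zeta$.
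\end{lemma}

\begin{proof}
Let $\cE$ be the linear space of smooth $\zeta$ such that $U\to U+\lambda\zeta$ for all $U$ and all $\lambda\in\R$. It suffices to test smooth $U$, since a short free evolution makes a state smooth and moves it little.

For $\zeta\in F$ take $\om(t)=t\zeta/\tau$ on $[0,\tau]$. The path $U+\om(t)$ solves the equation up to a force which is bounded uniformly in $\tau$. Proposition~\ref{prop:wp}(2) gives $F\subset\cE$.

Let $\zeta\in\cE$ and let $\lambda$ be large. On $[0,\lambda^{-2}]$ the path
\[
 U+\lambda\zeta-t\lambda^2N(\zeta,\zeta)
\]
solves the free equation up to a force of size $O(\lambda)$. The time integral of its squared $V$-norm is $O(1)$. So free evolution for time $\lambda^{-2}$ takes $U+\lambda\zeta$ to $U+\lambda\zeta-N(\zeta,\zeta)+O(\lambda^{-1})$. Adding $\lambda\zeta$ before and removing it afterwards shows $U\to U-N(\zeta,\zeta)$.

For $e\in E_k\subset\cE$, $e'\in E_l\subset F$ and $\zeta=s(e\pm e')$, we have $N(\zeta,\zeta)=\pm s^2\tN(e,e')$. Thus $\tN(e,e')\in\cE$. Lemma~\ref{lem:sat} and closedness finish the proof.
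\end{proof}

\begin{lemma}\label{lem:kin}
Let $v\in H$ be smooth and let $B(t)$, $0\le t\le\tau$, be a smooth solution of $\partial_tB+[v,B]=\eta\Delta B$. For every $\eps>0$, some continuous $F$-valued path drives $(0,B(0))$ to within $\eps$ of $(0,B(\tau))$ in a time less than $\tau+\eps$.
\end{lemma}

\begin{proof}
The pair $(v,B(t))$ is the solution with datum $(0,B(0))$ driven by
\[
 \om(t)=v+\int_0^t\big(\nu A^{\gamma}v+N(v,v)-N(B,B)-f\big)\,ds .
\]
Approximate $\om$ uniformly in $H^{\gamma}$ by step functions. By Proposition~\ref{prop:wp}(1) the final states converge. A step function produces finitely many free evolutions and velocity jumps. These jumps, and a last one by $-v$, are supplied by Lemma~\ref{lem:jump}.
\end{proof}

\subsection{Fine shears}
For smooth fields write $B\rightsquigarrow B'$ if $(0,B)\to(0,B')$. Let $\varphi^w_t$ be the flow of a smooth $w\in H$. Apply Lemma~\ref{lem:kin} with $v=w/\tau$. After rescaling time, the resistivity is $\eta\tau$, so $B(\tau)$ tends in $L^2$ to the push-forward of $B$ as $\tau\to0$. Hence
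\begin{equation}\label{e:push}
 B\rightsquigarrow(\varphi^w_1)_*B .
\end{equation}

\begin{lemma}\label{lem:moves}
Let $B$ be smooth.
\begin{enumerate}[\upshape (1)]
\item $B\rightsquigarrow\rho*B$ for every probability measure $\rho$ on $\T^3$.
\item $B\rightsquigarrow B+\alpha\curl((k\cdot B)k)$ for all $\alpha\in\R$ and $k\in\Z^3\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_n:\R\to k^{\perp}$ be smooth and $2\pi/n$-periodic, with mean zero and $|G_n'|\le Cn$. A bar denotes the mean over a period. Assume that, for each $\xi\in\Z^3$,
\[
 \overline{e^{-i\xi\cdot G_n}}\to \sigma(\xi),\qquad
 \overline{e^{-i\xi\cdot G_n}G_n'}\to \sigma'(\xi),\qquad
 \big|\overline{e^{-i\xi\cdot G_n}G_n'}\big|\le C|\xi| .
\]
We claim that $B\rightsquigarrow\widetilde B$, where $\widetilde B$ has Fourier coefficients
\begin{equation}\label{e:limit}
 \sigma(\xi)\hat B(\xi)+(k\cdot\hat B(\xi))\,\sigma'(\xi).
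\end{equation}

The time-one flow of $G_n(k\cdot x)$ is $\varphi_n(x)=x+G_n(k\cdot x)$. The coefficient of $(\varphi_n)_*B$ at $\xi$ is
\[
 \int e^{-i\xi\cdot x}\,e^{-i\xi\cdot G_n(k\cdot x)}\big(B+(k\cdot B)\,G_n'(k\cdot x)\big)\,dx .
\]
It is $O(n)$, and hence $O(|\xi|)$ for $|\xi|>n/2$. For $|\xi|\le n/2$ expand the functions of $k\cdot x$ in Fourier series. The non-constant terms contribute at most $Cn\sum_{j\ne0}|\hat B(\xi-jnk)|=O(1/n)$. So the coefficients converge to \eqref{e:limit} and are bounded by $C(1+|\xi|)$ uniformly in $n$. Therefore, for $\tau>0$,
\[
 e^{\eta\tau\Delta}(\varphi_n)_*B\to e^{\eta\tau\Delta}\widetilde B\quad\text{in }L^2 .
\]
Use \eqref{e:push} and then Lemma~\ref{lem:kin} with $v=0$. Letting $n\to\infty$ and then $\tau\to0$ proves the claim.

Ad (1). Take $G_n(s)=G(ns)$ with $G$ smooth, even, $2\pi$-periodic and of mean zero. Then $e^{-i\xi\cdot G_n}G_n'$ is odd, so $\sigma'=0$ and $\widetilde B=\rho_G*B$, where $\rho_G$ is the distribution of $G$ on $\T^3$.

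These measures are dense among all probability measures. Indeed, for $k=(1,R,0)$ the image of $k^{\perp}$ in $\T^3$ is $\pi/R$-dense. Every finitely supported measure on this image is the distribution of an even step function with values in $k^\perp$. Changing the function on a set of small measure makes it smooth and of mean zero. Finally, $\rho\mapsto\rho*B$ is continuous into $L^2$.

Ad (2). Take $G_n(s)=n^{-1/2}(a\cos ns+c\sin ns)$ with $a,c\in k^{\perp}$ and $a\times c=2\alpha k$. Then $\sigma=1$. Since $\overline{G_n'}=0$ and $\sup|G_n|\sup|G_n'|\le C$, the required bound holds. Taylor expansion gives
\[
 \sigma'(\xi)=-\tfrac i2\big((\xi\cdot a)c-(\xi\cdot c)a\big)=i\alpha\,\xi\times k .\qedhere
\]
\end{proof}

\subsection{Control of the magnetic field}

\begin{proposition}\label{prop:control}
If $U=(u,B)$ and $B\neq0$, then $U\to U'$ for every $U'\in\cH$.
\end{proposition}

\begin{proof}
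By Proposition~\ref{prop:wp}(4),(5) and Lemma~\ref{lem:jump} we may assume that $u=0$ and that $B$ is smooth. Let $\cO$ be the set of smooth $B'$ with $B\rightsquigarrow B'$. It is stable under \eqref{e:push}, under the operations of Lemma~\ref{lem:moves}, and under $L^2$ limits which are smooth. We must show that $h+\Theta\in\cO$ for every trigonometric polynomial $\Theta\in H$.

Call $\xi\in\Z^3\setminus\{0\}$ \emph{free} if $h+\re(za\,e^{i\xi\cdot x})\in\cO$ for all $z\in\mathbb C$ and all real $a\perp\xi$.

\emph{Step 1: some $\xi$ is free.}
If $B=h$ is constant, a short flow of a field $w$ with $h\cdot\nabla w\neq0$ makes it non-constant. So we may assume $c=\hat B(\xi)\ne0$ for some $\xi\ne0$. Choose $k\in\Z^3\cap\xi^{\perp}$ with $k\cdot c\ne0$. Apply Lemma~\ref{lem:moves}(2), and then Lemma~\ref{lem:moves}(1) with the density $1+\re(z'e^{i\xi\cdot y})$, $|z'|\le1$. This gives
\[
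 h+\re\big(z'(c+i\alpha(k\cdot c)\,\xi\times k)e^{i\xi\cdot x}\big)\in\cO .
\]
Put $z'=z/(i\alpha\,k\cdot c)$ and let $\alpha\to\infty$. Then $h+\re(z\,\xi\times k\,e^{i\xi\cdot x})\in\cO$ for all $z$. The directions of the admissible vectors $\xi\times k$ are dense in $\xi^\perp$, so $\xi$ is free.

\emph{Step 2.}
Let $\xi$ be free. Let $M=-M\subset\Z^3\setminus\{0\}$ be finite, with no element parallel to $\xi$ and with $(M-2\xi)\cap M=\emptyset$. We claim that $h+\Theta\in\cO$ for every $\Theta\in H$ with spectrum in $M$.

Choose a real $a\perp\xi$ with $a\cdot m\ne0$ for all $m\in M$, and let $B_1=a\cos(\xi\cdot x)$. For smooth $w\in H$ and large $\lambda$, the set $\cO$ contains
\[
 (\varphi^w_{1/\lambda})_*(h+\lambda B_1)=h+\lambda B_1-[w,B_1]+O(\lambda^{-1}).
\]
Convolve with the probability density $1+t\sum_{m\in M}e^{im\cdot y}$, where $t=1/\#M$. This removes $\lambda B_1$. Letting $\lambda\to\infty$ gives $h-t\,\Pi_M[w,B_1]\in\cO$, where $\Pi_M$ is the Fourier projection onto $M$.

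For $m\in M$ and $w=\re(c\,e^{i(m-\xi)\cdot x})$ with $c\perp m-\xi$, formula \eqref{e:modes} and $m-2\xi\notin M$ give
\[
 \Pi_M[w,B_1]=\tfrac12\re\Big(i\big((c\cdot\xi)a-(a\cdot m)c\big)e^{im\cdot x}\Big).
\]
The linear map $c\mapsto(c\cdot\xi)a-(a\cdot m)c$ sends $(m-\xi)^{\perp}$ to $m^{\perp}$. If the image of $c$ vanishes, its product with $m-\xi$ gives $c\cdot\xi=0$, and then $c=0$. So the map is bijective, and the claim follows by linearity in $w$.

\emph{Step 3.}
Step~2 with $M=\{\pm\xi'\}$ shows that every $\xi'$ not parallel to a free vector is free. Hence all non-zero vectors are free. Given $\Theta$ with spectrum $M$, apply Step~2 with a vector $\xi$ which is longer than all elements of $M$ and parallel to none of them.
\end{proof}

\begin{corollary}\label{cor:irr}
If $U_0$ has $B_0\ne0$, then $\cP_1(U_0,O)>0$ for every non-empty open $O\subset\cH$. If $h=0$ and $B_0=0$, the same holds for relatively open subsets of $H\times\{0\}$.
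\end{corollary}

\begin{proof}
Choose a ball $O'$ and $\tau\in(0,1)$ such that free solutions starting in $O'$ stay in $O$ up to time $\tau$. Evolve freely until time $1-\tau$; the field is still non-zero. Steer into $O'$ in a time less than $\tau$, and evolve freely until time $1$. Thus $\Phi(U_0,\om)\in O$ for some $\om\in\Omega$. Now use continuity of $\Phi$ and the full support of $\W$. For $B_0=0$ use Lemma~\ref{lem:jump} in place of Proposition~\ref{prop:control}.
\end{proof}

\section{Non-degeneracy of the linearized system}\label{sec:nondeg}

\subsection{Roughness of the noise}
The next lemma is pathwise, so it applies to functions which depend on the future of the noise.

\begin{lemma}\label{lem:rough}
There is a set $\Omega_0\subset\Omega$ of full measure with the following property. Let $\om\in\Omega_0$, and let $y_0:(0,1)\to\R$ and $y:(0,1)\to F^*$ be $C^1$. If $y_0(t)+y(t)\om(t)=0$ for all $t$, then $y=0$.
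\end{lemma}

\begin{proof}
For rational $t_0\in(0,1)$ and large $n$ put $t_n=t_0+2^{-n}$. The vectors $\zeta_n=2^{n/2}(\om(t_n)-\om(t_{n+1}))$ are independent, identically distributed, non-degenerate Gaussians. Almost surely they visit every open subset of $F$ infinitely often, for every $t_0$. This defines $\Omega_0$. The assumed identity gives $y(t_0)(\om(t)-\om(t_0))=O(|t-t_0|)$. Hence $y(t_0)\zeta_n\to0$, and so $y(t_0)=0$.
\end{proof}

\subsection{Density of the range}
We use the following consequence of the unique continuation theorem \cite[Theorem~4.1]{ESS03}. Let $\Gamma$ be a vector valued function on a ball times $[t_0,t_0+\delta]$, of class $C^1$ in time and smooth in space, with $|\partial_t\Gamma+\eta\Delta\Gamma|\le C(|\Gamma|+|\nabla\Gamma|)$ pointwise. If $\Gamma$ vanishes in a space-time neighbourhood of the centre of the ball at time $t_0$, then $\Gamma(t_0)=0$ on the whole ball.

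\begin{proposition}\label{prop:dense}
Let $\om\in\Omega_0$. If $B_0\neq0$, then $\partial_\om\Phi(U_0,\om)\cK$ is dense in $\cH$. If $h=0$ and $B_0=0$, it is dense in $H\times\{0\}$.
\end{proposition}

\begin{proof}
For $\psi\in\cK$, the vector $\partial_\om\Phi\,\psi$ is the value at time $1$ of the solution of \eqref{e:lin} with $g=\dot\psi$ and $\Psi(0)=0$. Let $Z_1$ be orthogonal to all these vectors. Let $Z=(z,\beta)\in\cX$ solve the adjoint of \eqref{e:lin} backwards from $Z(1)=Z_1$. By duality, $z(t)\perp F$ for all $t$.

On $(0,1)$ the coefficients of the adjoint system are continuous in $t$ and smooth in $x$, and its coupling terms have order at most one. So $Z\in C^1((0,1);C^{\infty})$. For smooth $e\in H$ the adjoint equations read
\begin{align}
 \tfrac{d}{dt}\ip{z,e}&=\ip{z,\nu A^{\gamma}e+\tN(u,e)}+\ip{\beta,[e,B]},\label{e:adj1}\\
 \tfrac{d}{dt}\ip{\beta,e}&=\ip{\beta,\eta Ae+[u,e]}-\ip{z,\tN(B,e)}.\label{e:adj2}
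\end{align}
By Proposition~\ref{prop:wp}(4), $B$ and $u-\om$ also belong to $C^1((0,1);C^\infty)$. All identities below are meant for $0<t<1$.

\emph{Step 1: the velocity component vanishes.}
Let $\cE$ be the space of smooth $e\in H$ with $\ip{z,e}\equiv0$. For $e\in\cE$, equation \eqref{e:adj1} says that $\ip{z,\tN(\om,e)}$ is a $C^1$ function of time. Lemma~\ref{lem:rough} gives $\tN(F,e)\subset\cE$. By Lemma~\ref{lem:sat}, $z\equiv0$. This settles the case $B_0=0$, where we may take $Z_1\in H\times\{0\}$. From now on $B_0\ne0$.

\emph{Step 2: an invariant space of operators.}
Consider linear differential operators $R$ with smooth, time independent coefficients which map smooth divergence free fields into $H$. Let $\cI$ be the space of those with $\ip{\beta,RB}\equiv0$. By \eqref{e:adj1}, $L_w\in\cI$ for all smooth $w\in H$. For $R\in\cI$, equation \eqref{e:adj2} and the induction equation give
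\begin{equation}\label{e:comm}
 0=\tfrac{d}{dt}\ip{\beta,RB}=\ip{\beta,[\eta A+L_u,R]B}.
\end{equation}
Lemma~\ref{lem:rough} yields $[L_e,\cI]\subset\cI$ for $e\in F$. The smooth $w\in H$ with $[L_w,\cI]\subset\cI$ form a Lie algebra, because $[L_v,L_w]=L_{[v,w]}$, and this algebra is closed in $C^{\infty}$. By Lemma~\ref{lem:sat} it contains all smooth $w\in H$. Taking $w=u(t)$ at a fixed time in \eqref{e:comm}, we obtain
\begin{equation}\label{e:inv}
 [L_w,\cI]\subset\cI\ \text{ for all smooth } w\in H,\qquad [\Delta,\cI]\subset\cI .
\end{equation}

\emph{Step 3: the $\alpha$-effect.}
Let $w=a\cos(k\cdot x)+c\sin(k\cdot x)\in E_k$, and let $w'=-a\sin(k\cdot x)+c\cos(k\cdot x)$. The operators $L_w$ and $L_{w'}$ commute, and $[\partial_j,L_w]=k_jL_{w'}$. Therefore
\[
 [\Delta,L_w]=2L_{w'}(k\cdot\nabla)-|k|^2L_w,\qquad [[\Delta,L_w],L_w]=2|k|^2L_{w'}^2 .
\]
By \eqref{e:inv}, $L_w^2\in\cI$ for every $w\in E_k$. From $L_wB=w\cdot\nabla B-(k\cdot B)w'$ we get
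\[
 L_w^2B=(w\cdot\nabla)^2B-2\big(w\cdot\nabla(k\cdot B)\big)w' .
\]
Since $w\times w'=a\times c$, it follows that
\begin{equation}\label{e:helical}
 (L_w^2+L_{w'}^2)B=(a\cdot\nabla)^2B+(c\cdot\nabla)^2B+2\curl\big((k\cdot B)\,a\times c\big).
\end{equation}
For a symmetric matrix field $S$ put $T_SB=\curl(SB)$. Replacing $c$ by $-c$ in \eqref{e:helical} and subtracting shows that $T_{k\otimes k}\in\cI$.

\emph{Step 4: localization.}
Let $\cS$ be the complexification of $\{S:T_S\in\cI\}$. By Step~3 it contains all constant symmetric matrices. Regard $SB$ as a one-form. The exterior derivative commutes with Lie derivatives, so $[L_w,T_S]=T_{\mathcal L_wS}$, where
\[
 (\mathcal L_wS)_{ij}=w\cdot\nabla S_{ij}+S_{lj}\partial_iw_l+S_{il}\partial_jw_l .
\]
Thus $\cS$ is stable under $\mathcal L_w$. For $w=ae^{ik\cdot x}$ with $a\perp k$, and $S=S_0e^{il\cdot x}$,
\[
 \mathcal L_wS=i\big((a\cdot l)S_0+k\otimes S_0a+S_0a\otimes k\big)e^{i(k+l)\cdot x}.
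\]
The choice $l=0$ and $S_0=a\otimes k+k\otimes a$ shows that $(k\otimes k)e^{ik\cdot x}\in\cS$ for all $k$.

Now let $m\neq0$, let $k$ be not parallel to $m$, and put $l=m-k$. Choose $a\perp k$ with $a\cdot l\ne0$ and take $S_0=l\otimes l$. Then $(m\otimes m-k\otimes k)e^{im\cdot x}\in\cS$, and hence $(k\otimes k)e^{im\cdot x}\in\cS$. These matrices $k\otimes k$ span the symmetric matrices. So $\cS$ contains all symmetric trigonometric polynomials.

With $\Gamma=\curl\beta$ this means $\int\Gamma\cdot SB\,dx=0$ for all such $S$. Hence $\Gamma\otimes B+B\otimes\Gamma=0$. At each point of $(0,1)\times\T^3$, one of $B$ and $\Gamma$ vanishes.

\emph{Step 5: conclusion.}
Equation \eqref{e:adj2} gives $\partial_t\beta=-\eta\Delta\beta+P(u\times\Gamma)$, and so $\partial_t\Gamma+\eta\Delta\Gamma=-[u,\Gamma]$. Fix $t_0\in(0,1)$. By Proposition~\ref{prop:wp}(5) there is $x_0$ with $B(t_0,x_0)\ne0$. Then $\Gamma$ vanishes near $(t_0,x_0)$. Unique continuation, applied to the periodic lift on a large ball, gives $\Gamma(t_0)=0$. Thus $\beta\equiv0$, and $Z_1=0$ by continuity.
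\end{proof}

\section{The stationary measures}\label{sec:main}

\subsection{A coupling criterion}
In this subsection $\cH$ is any separable Hilbert space and $\Phi:\cH\times\Omega\to\cH$ is any $C^1$ map. Consider the chain $x_{n+1}=\Phi(x_n,\om_n)$, with $\om_n$ independent of law $\W$. For a probability measure $\mu$, let $p_\mu(x)$ be the probability that the empirical measures of the chain started at $x$ converge to $\mu$.

\begin{proposition}\label{prop:coupling}
Let $\mu$ be an ergodic invariant probability measure. Assume:
\begin{enumerate}[\upshape (1)]
\item $|\Phi(x',\om)-\Phi(x,\om)|\le\Lambda(x,\om)|x'-x|$ for all $x,x',\om$, where $\Lambda\ge1$ and $\log\Lambda\in L^1(\mu\otimes\W)$.
\item For $\mu\otimes\W$-almost every $(x,\om)$, the operator $\partial_x\Phi$ is compact and $\partial_\om\Phi\,\cK$ is dense.
\end{enumerate}
Then, for $\mu$-almost every $x$, $p_\mu(x')\to1$ as $x'\to x$.
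\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ with $\frac12\log\eps+\int\log\Lambda\,d(\mu\otimes\W)<-1$.

\emph{Local contraction.}
Consider a point at which (2) holds. Approximate $\partial_x\Phi$ in norm by an operator of finite rank, and approximate a basis of the range of that operator by elements of $\partial_\om\Phi\,\cK$. This gives a bounded operator $S:\cH\to\cK$ with $\|\partial_x\Phi+\partial_\om\Phi\,S\|<\eps/2$. Since $\Phi$ is $C^1$, there are a neighbourhood $O$ of the point and $r>0$ such that
\begin{equation}\label{e:contract}
 |\Phi(x+y,\om+Sy)-\Phi(x,\om)|\le\eps|y|\qquad\text{for }(x,\om)\in O,\ |y|\le r .
\end{equation}
By separability, finitely many such sets $O_1,\dots,O_J$ cover measure more than $3/4$. Call their operators $S_1,\dots,S_J$ and take a common $r$. Choose Lipschitz functions $\chi_i\ge0$ vanishing outside $O_i$, with $\sum\chi_i\le1$ and $\int\sum\chi_i\,d(\mu\otimes\W)\ge\frac12$. Put $\chi_0=1-\sum\chi_i$ and $S_0=0$.

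\emph{Cost of one shift.}
Fix $x$ and $y$. Draw $\om$ with law $\W$, and then draw $i$ with probability $\chi_i(x,\om)$. For $\psi\in\cK$ let $D_\psi$ be the density of the shift of $\W$ by $\psi$. The law of $\om+S_iy$ has density
\[
 \sum_{i=0}^J\chi_i(x,\om-S_iy)\,D_{S_iy}(\om)
\]
with respect to $\W$. The Cameron--Martin formula and Pinsker's inequality give $\|D_\psi-1\|_{L^1(\W)}\le\|\psi\|_{\cK}$. As the $\chi_i$ are Lipschitz, this law is within $K|y|$ of $\W$ in total variation, with $K$ independent of $x$ and $y$.

\emph{Decay along the chain.}
Run the chain $x_n$ and at each step draw $i_n$ as above. Put $\lambda_n=\eps$ if $i_n\ne0$, and $\lambda_n=\Lambda(x_n,\om_n)$ otherwise. If $x_0$ has law $\mu$, the sequence $(x_n,\om_n,i_n)$ is stationary and ergodic \cite[Chapter~I]{Ki86}, and $\mathbb E\log\lambda_0<-1$. By Birkhoff's theorem, for $\mu$-almost every starting point $x$, almost surely the empirical measures converge to $\mu$ and
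\[
 M=\sup_{n\ge0}e^n\lambda_0\cdots\lambda_{n-1}<\infty .
\]
Fix such an $x$.

\emph{The coupling.}
Let $0<\delta\le r$. Set $x_0'=x'$, $y_n=x_n'-x_n$ and $x'_{n+1}=\Phi(x_n',\om_n')$, where
\[
 \om_n'=\begin{cases}\om_n+S_{i_n}y_n&\text{if }|y_n|\le\delta e^{-n},\\ \om_n&\text{otherwise.}\end{cases}
\]
Given the past, the law of $\om_n'$ is within $K\delta e^{-n}$ of $\W$. So the law of the whole sequence $(\om_n')$ is within $2K\delta$ of $\W^{\otimes\mathbb N}$.

On the event $M|x'-x|\le\delta$, induction with (1) and \eqref{e:contract} gives
\[
 |y_n|\le\lambda_0\cdots\lambda_{n-1}|x'-x|\le\delta e^{-n}\qquad\text{for all } n .
\]
There the empirical measures of $(x_n')$ also converge to $\mu$. Hence
\[
 p_\mu(x')\ge\mathbb P\big(M|x'-x|\le\delta\big)-2K\delta .
\]
Let $x'\to x$ and then $\delta\to0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Consider \eqref{e:mhd} under the standing assumptions of Section~\ref{sec:prel}.
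\begin{enumerate}[\upshape (1)]
\item If $h\ne0$, there is exactly one stationary probability measure $\mu_h$. It has full support, and $m_n\to\mu_h$ almost surely for every initial state.
\item If $h=0$, there is exactly one stationary probability measure $\muh$ carried by $\{B=0\}$, and at most one, $\mud$, carried by $\{B\ne0\}$. Every stationary probability measure is a convex combination of these. For every initial state, almost surely, $m_n$ converges either to $\muh$ or to $\mud$.
\item If $\mud$ exists, it has full support and is invariant under $(u,B)\mapsto(u,-B)$. For every initial state with $B_0\ne0$, the probability that $m_n\to\mud$ is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cH_*=\{B\ne0\}$, which is all of $\cH$ if $h\ne0$. Both $\cH_*$ and its complement are invariant, by Proposition~\ref{prop:wp}(5) and linearity of the induction equation.

\emph{Uniqueness.}
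By Corollary~\ref{cor:irr}, every $\cP_1$-invariant probability measure carried by $\cH_*$ has full support. Let $\mu$ be an ergodic one. We apply Proposition~\ref{prop:coupling} with $\log\Lambda=C\int_0^1\|U\|^2$. Its first hypothesis follows from Proposition~\ref{prop:wp}(2) and Lemma~\ref{lem:tight}(1). The second follows from Propositions~\ref{prop:wp}(3) and~\ref{prop:dense}. So there is an open ball $O$ on which $p_\mu>\frac12$.

If $\mu'$ is another ergodic measure carried by $\cH_*$, then $\mu'(O)>0$ and $p_{\mu'}=1$ holds $\mu'$-almost everywhere. Hence $\mu'=\mu$. By ergodic decomposition, $\cH_*$ carries at most one $\cP_1$-invariant probability measure, which we call $\mu_*$. For $h=0$ the same argument, in the Hilbert space $H\times\{0\}$, gives uniqueness on $\{B=0\}$.

Lemma~\ref{lem:tight}(2) gives existence on $\cH$ if $h\neq0$, and on $\{B=0\}$ if $h=0$. If $\mu$ is one of these measures, $\mu\cP_t$ is $\cP_1$-invariant and carried by the same set. So $\mu$ is stationary for the whole semigroup. Restricting an arbitrary stationary measure to the two invariant sets gives the convex decomposition.

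\emph{Convergence.}
Suppose $\mu_*$ exists and put $p=p_{\mu_*}$. Then $p=\cP_1p\ge\frac12\cP_1(\cdot,O)$. The right side is lower semicontinuous, and it is positive on $\cH_*$ by Corollary~\ref{cor:irr}. So $p$ has a positive lower bound on each compact subset of $\cH_*$.

By L\'evy's zero-one law, $p(U(n))\to0$ almost surely on the event that $m_n$ does not converge to $\mu_*$. On this event $U(n)$ visits each compact subset of $\cH_*$ only finitely often. The intersection of a compact set with $\{|B|\ge\delta\}$ is such a subset. Since $(m_n)$ is tight, all its limit points are then carried by $\{B=0\}$.

For $h\neq0$ this is impossible, which proves (1). For $h=0$ the limit points are invariant, so they equal $\muh$. If $\mu_*$ does not exist, $\muh$ is the only invariant measure and $m_n\to\muh$ by Lemma~\ref{lem:tight}(2). This proves (2).

\emph{Symmetry.}
For $h=0$ the map $(u,B)\mapsto(u,-B)$ takes solutions to solutions, so it fixes $\mud$ by uniqueness. The other assertions in (3) were shown above.
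\end{proof}

\begin{corollary}[Reversals]
Let $h=0$ and let $\ell\neq0$ be a continuous linear functional on $H$. On the event $m_n\to\mud$, each of the signs $\ell(B(n))>0$ and $\ell(B(n))<0$ occurs on a set of times of positive lower density.
\end{corollary}

\begin{proof}
The two half-spaces are open, and $\mud$ has full support.
\end{proof}

\section{Comparison with other approaches}\label{sec:comp}

\subsection{Stochastic magnetohydrodynamics}
Barbu and Da Prato \cite{BD07} prove ergodicity in two dimensions. Yamazaki \cite{Ya18} treats Galerkin truncations in three dimensions with degenerate noise. Peng, Huang and Zheng \cite{PHZ20} prove exponential mixing for a fractional system in which the noise acts only on the magnetic field. In all these cases the field is forced directly. Theorem~\ref{thm:main} concerns the untruncated three-dimensional system with no magnetic forcing, and it is new for $h\ne0$ as well.

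\subsection{Systems with an invariant subspace}
Coti Zelati and Hairer \cite{CH21} showed that a degenerately forced Lorenz system has one or two ergodic measures, depending on the noise. See \cite{BBP25} for further systems with invariant manifolds, and \cite{NS26} for non-uniqueness in the two-dimensional Navier--Stokes equation. Theorem~\ref{thm:main}(2) is the upper bound ``at most two'' for a fluid PDE. The lower bound is a question about Lyapunov exponents and the projective process, as discussed in \cite{HPRY24}. It is not addressed here.

\subsection{Hypoelliptic ergodic theory}
Compensating a change of the initial state by a change of the noise is the method of Hairer and Mattingly \cite{HM06,HM11}, as is the extraction of brackets from non-adapted identities. Their gradient estimates rest on quantitative bounds for the Malliavin matrix. Here such bounds cannot be uniform near $\{B=0\}$. Kuksin, Nersesyan and Shirikyan \cite{KNS20} use dense range and approximate right inverses for bounded noise. Proposition~\ref{prop:coupling} combines that idea with asymptotic coupling \cite{GMR17} and the ergodic theorem. It needs non-degeneracy only almost everywhere and gives no rate.

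\subsection{Controllability and averaged transport}
Lemmas~\ref{lem:sat} and~\ref{lem:jump} follow the saturation and scaling arguments of \cite{AS05,GHM18,Rom04}. Lin, Tao and Wang \cite{LTW26} control two-dimensional MHD through the velocity equation, and reach arbitrary magnetic targets when the mean field is non-zero. Rowan \cite{Row25} controls a Fourier mode of the three-dimensional induction equation, using averages over translations, to produce growth. The $\alpha$-effect of helical flows is classical \cite{CG95,Rob70}.

Averages of Lie transported fields represent the Navier--Stokes equation in \cite{CI08,Ho18}. Hochgerner \cite[Section~3]{Ho18} sums squared Lie derivatives over sine and cosine modes, for which the stretching terms cancel and the Laplacian remains. Identity \eqref{e:helical} is the same computation for helical modes, where a stretching term survives.

\section{Conclusions}\label{sec:conc}
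For hyperviscous magnetohydrodynamics stirred mechanically on finitely many modes we have shown the following:
\begin{itemize}
\item A non-zero mean field determines a unique stationary state, which governs the time averages of every solution.
\item For zero mean field there are at most two ergodic states, and almost every trajectory settles statistically on one of them.
\item A dynamo state, when it exists, does not depend on the seed, has no preferred polarity, and reverses infinitely often.
\end{itemize}
We leave open whether a non-zero seed reaches an existing dynamo state with probability one, and how fast the statistics converge. The case $\gamma=1$ is outside our argument, which needs global well-posedness.

\end{document}
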